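# A short proof of the fixed point formula for expanding Thurston maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Z. Li proved that an expanding Thurston map $f$ has $1+\deg f$ fixed points, counted with local degree. We prove this directly from the definition by counting the zeros and poles of $f(z)-z$. The proof uses only textbook plane topology and no earlier result on expanding Thurston maps. We also give a short derivation of Li's equidistribution theorems for preimages and preperiodic points.

## 1. Introduction

A map $f\colon S^2\to S^2$ is a *branched covering* if near each point $x$ it has the form $z\mapsto z^k$ in orientation-preserving topological charts centred at $x$ and $f(x)$. The integer $k=\deg_f(x)\ge1$ is the *local degree*, and $x$ is *critical* if $k\ge2$. A *Thurston map* is a branched covering of degree $d\ge 2$ whose postcritical set
$$P=\{f^n(c): c \text{ critical},\ n\ge1\}$$
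is finite. It is *expanding* if, for some Jordan curve $\mathcal C\supset P$,
$$\varepsilon_n:=\sup\{\operatorname{diam}X : X \text{ is a component of } S^2\setminus f^{-n}(\mathcal C)\}\longrightarrow0 .$$
The closures of these components are the $n$-tiles of [BM] and [L1]. By compactness, the condition does not depend on the metric that induces the topology.

**Theorem 1** (Li [L1, Theorem 1.1]). *An expanding Thurston map $f$ of degree $d$ has finitely many fixed points, and*
$$\sum_{f(p)=p}\deg_f(p)=d+1 .$$

No smoothness is assumed, and periodic critical points are allowed.

### Previous work

The only proof I know in the literature is Li's [L1]; see also the monograph [L2]. The recent survey [X] likewise refers to Li for the result. That proof has four parts.

1. It strengthens the Bonk–Meyer theorem [BM] that every high iterate of $f$ has an invariant Jordan curve through $P$.
2. It relates the fixed points of such an iterate to tiles, by a case analysis.
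3. It counts the fixed points on the curve, using two degree computations and a second case analysis.
4. It descends from prime iterates to $f$ by Fermat's little theorem.

Li notes that the formula agrees with the Lefschetz number, but writes: "It is not clear how to give a proof by using the Lefschetz fixed-point theorem." Lefschetz methods were later applied to Thurston maps with non-hyperbolic orbifold [IPRX], where they give a growth rate for periodic points.

The index of a topologically repelling fixed point is known. Blokh and Oversteegen [BO, Lemma 3.16] show that it equals the local degree; see also Hernández-Corbato and Ruiz del Portal [HR, Proposition 16]. These results assume a neighbourhood that is repelled by $f$ itself, whereas expansion directly supplies one only for a high iterate. The local dynamics of expanding branched coverings at fixed points is also studied in [DPTUZ]. We use none of these results.

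### What is new

The contribution is the proof in Section 2, which carries out the Lefschetz approach and needs none of parts 1–4. Its key step is an explicit formula, (1) below, for a disc around a fixed point that compactly contains its own pullback under $f$. The formula is a topological version of the familiar adapted-metric trick. This one disc shows both that the fixed point is isolated and that its index is its local degree. Even the Lefschetz theorem need not be quoted, since on the sphere it reduces to counting poles.

Li also uses the tile correspondence to prove equidistribution. Section 3, which is not needed for Theorem 1, shows that it can be avoided there too.

### Textbook facts

A *domain* is a connected open set. Branched coverings are open maps, and local degrees multiply under composition. In particular, all critical values of $f^n$ lie in $P$. Besides the Schoenflies and Riemann mapping theorems, Section 2 uses the following facts. Here $F$ is any branched covering of $S^2$.

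**(B1)** If $A$ is a domain and $W$ is a component of $F^{-1}(A)$, then $F(\partial W)\cap A=\emptyset$ and $F(W)=A$. (The set $F(W)$ is open and closed in $A$.)

**(B2)** Let $D$ be an open disc with no critical value except possibly $p\in D$. On each component of $F^{-1}(D)$, the map $F$ is topologically equivalent to some $z\mapsto z^k$ on the unit disc $\mathbb D$, with $p$ corresponding to $0$. (This is the classification of finite coverings of a punctured disc.)

The local degree of any continuous map at an isolated point of a fibre is the winding number, in oriented charts, of the image of a small circle. For branched coverings this agrees with the definition above.

**(D1)** For continuous $g\colon S^2\to S^2$, the local degrees over any finite fibre sum to $\deg g$ [H, Proposition 2.30].

**(D2)** Let $V\subset\mathbb C$ be bounded and open, and let $g_t\colon\overline V\to\mathbb C$ be a homotopy with no zeros on $\partial V$. If $g_0$ and $g_1$ have finitely many zeros, then the sums of the local degrees at their zeros are equal [D, Chapter 1].

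## 2. Proof of Theorem 1

By the Schoenflies theorem we may take $S^2=\widehat{\mathbb C}$ with the spherical metric, and $\mathcal C$ a great circle. After a rotation, $f(\infty)\neq\infty$. Put
$$g(z)=f(z)-z .$$

**Lemma 1.** *Every point $p$ is the centre of a round open disc $D_p$, with $D_p\cap P\subset\{p\}$, such that for all $n$ every component $W$ of $f^{-n}(D_p)$ has diameter at most $2\varepsilon_n$.*

*Proof.* Take $D_p$ so small that it misses $P\setminus\{p\}$, and also misses $\mathcal C$ if $p\notin\mathcal C$. By (B2), $W$ contains a single point $a$ of $f^{-n}(p)$, and each $z\in W$ is joined to $a$ by a lift of the radial segment from $f^n(z)$ to $p$. If $f^n(z)\notin\mathcal C$, this lift avoids $f^{-n}(\mathcal C)$ except possibly at its endpoint $a$, so $\operatorname{dist}(z,a)\le\varepsilon_n$. Such points $z$ are dense in $W$. ∎

**Lemma 2.** *Every fixed point $p$ of $f$ is an isolated zero of $g$, and the local degree of $g$ at $p$ is $\deg_f(p)$.*

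*Proof.* Translate so that $p=0$. Choose a disc $B=\{|z|<R\}\subset D_p$ containing no pole of $f$ and no zero of $f$ other than $0$. Let $B_m$ be the component of $f^{-m}(B)$ containing $0$. By Lemma 1, $\operatorname{diam}B_m\to0$. So we can fix $n\ge1$ and radii
$$0<r_0<r_1<\dots<r_{n-1}<R\qquad\text{with}\qquad \overline{B_n}\subset\{|z|<r_0\}.$$
Let $U$ be the component containing $0$ of the open set
$$\Omega=\{z: |f^j(z)|<r_j\ \text{ for } 0\le j<n\}\subset B, \tag{1}$$
and let $V$ be the component of $f^{-1}(U)$ containing $0$.

*Step 1: $\overline V\subset U$.* On $V$ we have $|f^j|<r_{j-1}$ for $1\le j\le n$. The case $j=n$ gives $V\subset B_n$, so $|z|<r_0$ on $\overline V$. The cases $1\le j<n$ give $|f^j|\le r_{j-1}<r_j$ on $\overline V$. Thus the connected set $\overline V$ lies in $\Omega$, and hence in $U$.

*Step 2: $U$ is simply connected.* Let $\Delta\subset\mathbb C$ be a closed Jordan region with $\partial\Delta\subset U$. It suffices to show that $\Delta\subset\Omega$, since then $\Delta\subset U$. Clearly $|z|<r_0$ on $\Delta$. Suppose that $1\le j<n$ and $|f^{j-1}|<r_{j-1}$ on $\Delta$. Then $f^{j-1}(\Delta)\subset B$, so $f^j$ has no pole in $\Delta$. Since $f^j$ is open, $|f^j|$ attains its maximum over $\Delta$ on $\partial\Delta$, where it is less than $r_j$. By induction, $\Delta\subset\Omega$.

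*Step 3: $0$ is the only fixed point in $V$.* Let $q\in V$ be fixed, and let $A\subset U$ be any domain containing $0$ and $q$. The component $A'$ of $f^{-1}(A)$ containing $q$ lies in $V$, hence in $U$. By (B1) it contains a zero of $f$, which can only be $0$. So $A'$ is again a domain in $U$ containing $0$ and $q$. Starting from $A=U$ and repeating $m$ times, we obtain a connected subset of $f^{-m}(B)$ containing $0$ and $q$. Hence $q\in B_m$ for all $m$, and so $q=0$.

*Step 4: the local degree.* By Step 2 and the Riemann mapping theorem, there is a homeomorphism $h\colon U\to\mathbb D$ with $h(0)=0$. By Step 1,
$$g_t(z)=f(z)-h^{-1}\big(t\,h(z)\big),\qquad 0\le t\le1,$$
defines a homotopy on $\overline V$ from $g_0=f$ to $g_1=g$. For $z\in\partial V$, the first term lies outside $U$ by (B1), and the second lies in $U$. So $g_t$ has no zero on $\partial V$. Both $f$ and $g$ have $0$ as their only zero in $V$, so their local degrees there agree by (D2). ∎

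*Proof of Theorem 1.* Since $f(z)$ and $z$ are never both infinite, $g$ is a continuous map $\widehat{\mathbb C}\to\widehat{\mathbb C}$, and
$$g^{-1}(\infty)=f^{-1}(\infty)\sqcup\{\infty\}.$$
At a pole $a$ of $f$ we have $g/f\to1$, so $g$ has local degree $\deg_f(a)$ there. At $\infty$ we have $g(z)/z\to-1$, so $g$ has local degree $1$ there. By (D1), $\deg g=d+1$.

The fibre $g^{-1}(0)$ is the set of fixed points of $f$. It is compact, and discrete by Lemma 2, hence finite. Applying (D1) to this fibre and using Lemma 2 gives
$$\sum_{f(p)=p}\deg_f(p)=\deg g=d+1. \qquad ∎$$

**Remark.** Expansion and finiteness of $P$ were used only to get $\operatorname{diam}B_m\to0$. So the formula holds for every branched covering of $S^2$, postcritically finite or not, in which each fixed point has a neighbourhood whose iterated pullbacks containing that point shrink to it.

## 3. Equidistribution

Let $f$ again be an expanding Thurston map of degree $d$. Bonk and Meyer [BM, Chapter 17] proved that $f$ has topological entropy $\log d$ and a unique invariant probability measure $\mu_f$ of maximal entropy. We use this only to identify our limit measure as $\mu_f$.

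Write $u(S)$ for the uniform probability measure on a nonempty finite set $S$, and $\mu(\varphi)$ for $\int\varphi\,d\mu$. For $x\in S^2$ and $0\le m<n$, put $S_n^m=\{y:f^m(y)=f^n(y)\}$ and
$$\nu_n^x=\frac1{d^n}\sum_{y\in f^{-n}(x)}\deg_{f^n}(y)\,\delta_y,\qquad
\xi_n^m=\frac1{d^n+d^m}\sum_{y\in S_n^m}\deg_{f^n}(y)\,\delta_y .$$
Also let $\nu_0^x=\delta_x$. Iterates of $f$ are expanding Thurston maps, with the same curve, so $\xi_n^0$ is a probability measure by Theorem 1. Since $S_n^m=f^{-m}(S^0_{n-m})$ and local degrees multiply,
$$\xi_n^m=\int\nu_m^x\,d\xi^0_{n-m}(x). \tag{2}$$
Thus every $\xi_n^m$ is a probability measure. This is Li's weighted count $d^n+d^m$ of preperiodic points.

**Theorem 2** (Li [L1, Theorems 1.2 and 1.3]). *As $n\to\infty$, in the weak\* topology:*

*(a) $\nu_n^x\to\mu_f$ and $u(f^{-n}(x))\to\mu_f$, uniformly in $x\in S^2$;*

*(b) $\xi_n^m\to\mu_f$ and $u(S_n^m)\to\mu_f$, uniformly in $0\le m<n$.*

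Uniformity refers to each fixed continuous test function. The limits of $\nu_n^x$ and $\xi_n^0$ were obtained earlier by Haïssinsky and Pilgrim [HP, Theorems 3.4.11 and 3.4.12]. The averaging operator in Step 1 and the inverse branches in Step 4 follow Lyubich's method for rational maps [Ly].

*Proof. Step 1: weighted preimages converge.* List each fibre of $f^n$ with multiplicity. If $x,y\in D_p$, then by (B2) each component of $f^{-n}(D_p)$ contains equally many entries of the lists for $x$ and $y$. Cover the sphere by $N$ discs $D_p$. Any two points are joined by a chain of at most $N$ of these discs. So, by Lemma 1, any two fibres of $f^n$ can be matched bijectively with matched points at distance at most $2N\varepsilon_n$. In particular every fibre is $2N\varepsilon_n$-dense, and therefore
$$\min_x\#f^{-n}(x)\longrightarrow\infty. \tag{3}$$

For a continuous real function $\varphi$, put $Q\varphi(x)=\nu_1^x(\varphi)$. The local form $z^k$ shows that $Q\varphi$ is continuous, and $Q^n\varphi(x)=\nu_n^x(\varphi)$. The intervals $[\min Q^n\varphi,\max Q^n\varphi]$ are nested because $Q$ is an average. Their lengths tend to $0$ by the matching and uniform continuity.

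So $Q^n\varphi$ converges uniformly to a constant $\mu(\varphi)$, and this defines a probability measure $\mu$. It is $f$-invariant because $Q(\varphi\circ f)=\varphi$. Also $\mu(Q^n\varphi)=\mu(\varphi)$, that is,
$$\mu=\int\nu_n^x\,d\mu(x). \tag{4}$$

*Step 2: $\mu$ has no atoms and equals $\mu_f$.* An atom $y$ would be periodic, by Poincaré recurrence. For every multiple $n$ of its period, (4) would give $\mu\{y\}=d^{-n}\deg_{f^n}(y)\,\mu\{y\}$. Then $f^{-n}(y)=\{y\}$, contradicting (3).

By the local form and compactness, there is a finite Borel partition $\mathcal A$ of $S^2$ into sets on which $f$ is injective. Then $f^n$ is injective on each member $A$ of $\mathcal A_n=\bigvee_{j=0}^{n-1}f^{-j}\mathcal A$, so $\nu_n^x(A)\le d^{-n}$ for $x\notin P$. Since $\mu(P)=0$, (4) gives $\mu(A)\le d^{-n}$. Hence $H_\mu(\mathcal A_n)\ge n\log d$, and $h_\mu(f)\ge\log d$. By the variational principle and uniqueness, $\mu=\mu_f$.

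*Step 3: unweighted preimages.* If $x\notin P$, then $u(f^{-n}(x))=\nu_n^x$. So let $x\in P$. Since $f(P)\subset P$, the orbit of each point of $f^{-n}(x)\setminus P$ visits $E=f^{-1}(P)\setminus P$ exactly once. Thus $f^{-n}(x)\setminus P$ is the disjoint union of the blocks $f^{-j}(y)$ with $y\in E$, $0\le j<n$ and $f^{n-j}(y)=x$.

The average of $\varphi$ over such a block is $Q^j\varphi(y)$. Given $\eta>0$, choose $J$ so that $|Q^j\varphi-\mu(\varphi)|<\eta$ everywhere for $j\ge J$. The blocks with $j<J$, together with $P$, lie in the fixed finite set $f^{-J}(P)$. By (3), they make up a vanishing proportion of $f^{-n}(x)$. This proves (a).

*Step 4: periodic points.* Let $\xi$ be a weak\* limit point of $(\xi_n^0)$. Fix $p\notin P$, a closed round disc $K\subset D_p$ centred at $p$, and a continuous $\varphi\ge0$ supported in the interior of $K$. On $D_p$, the map $f^n$ has $d^n$ inverse branches $\psi$, with disjoint images of diameter at most $2\varepsilon_n$.

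For large $n$, each branch with $\varphi(\psi(p))>0$ maps $K$ into $K$. By Brouwer's theorem it has a fixed point, which lies within $2\varepsilon_n$ of $\psi(p)$. These are distinct fixed points of $f^n$, so
$$(d^n+1)\,\xi_n^0(\varphi)\ \ge\ \sum_\psi\varphi(\psi(p))-o(d^n)\ =\ d^n\big(\nu_n^p(\varphi)-o(1)\big).$$
Hence $\xi(\varphi)\ge\mu(\varphi)$. So $\xi\ge\mu$ near each point outside $P$, and therefore on $S^2\setminus P$. This set has $\mu$-measure $1$, and $\xi$ has total mass $1$ by Theorem 1. Thus $\xi=\mu$, and $\xi_n^0\to\mu$.

*Step 5: preperiodic points.* By passing to subsequences, it suffices to prove (b) when $m\to\infty$ and when $m$ is constant.

The measure $\xi_n^m$ is a convex combination of measures $\nu_m^x$, and $u(S_n^m)$ is a convex combination of measures $u(f^{-m}(x))$. So (a) settles the case $m\to\infty$.

If $m$ is constant, then (2) and Step 4 give
$$\xi_n^m(\varphi)=\xi^0_{n-m}(Q^m\varphi)\longrightarrow\mu(Q^m\varphi)=\mu(\varphi).$$
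A point $y\in S_n^m$ with $\deg_{f^n}(y)>1$ satisfies $f^m(y)=f^n(y)\in P$. The fixed finite set $f^{-m}(P)$ is closed and $\mu$-null, so its $\xi_n^m$-measure tends to $0$. Replacing all weights in $\xi_n^m$ by $1$ therefore removes mass $o(1)$. It follows that $\#S_n^m\sim d^n$ and $u(S_n^m)\to\mu$. ∎

The case $m=0$, together with $\#S_n^0\sim d^n$, gives all three statements on periodic points in [L1, Corollary 1.4].
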